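\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\CS}{\mathcal{C}(\mathcal{S})}
\newcommand{\CL}{\mathcal{C}(\mathfrak{L}_0)}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bU}{\mathbf{U}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\ind}{ind}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}


\begin{document}

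\title{Schwarz reflections and discontinuity of straightening}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A straightening map takes the connectedness locus of the cubic Chebyshev family of Schwarz reflections bijectively onto the parabolic Tricorn. Lee, Lyubich, Makarov and Mukherjee proved that pinched models of the two loci are homeomorphic. We show that the loci themselves admit no dynamically natural homeomorphism: no continuous map between them agrees with straightening on the critically pre-periodic parameters, and pinching is needed on every parabolic arc. We also prove that straightening is discontinuous on an open dense subset of the decorated part of every parabolic arc, and that it never preserves the index function of an arc.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{intro}

A planar domain is a \emph{quadrature domain} if the reflection in its boundary continues to an anti-meromorphic map of the whole domain. Under iteration, such a \emph{Schwarz reflection} can behave like a rational map on one part of the sphere and like a group on another.

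Lee, Lyubich, Makarov and Mukherjee \cite{LLMM} studied the family $\mathcal{S}=\{\sigma_a\}$ of Schwarz reflections produced by the cubic Chebyshev polynomial. For $a$ in the connectedness locus $\CS$, the map $\sigma_a$ lifts to a correspondence that mates $\Z/2\Z\ast\Z/3\Z$ with a parabolic anti-rational map $R_{\chi(a)}$. This defines the \emph{straightening map}
$$
\chi:\CS\to\CL
$$
to the \emph{parabolic Tricorn}. By \cite[Theorem~1.1]{LLMM}, a modification of $\chi$ descends to a homeomorphism between two quotients $\widetilde{\CS}$ and $\widetilde{\CL}$. Among the sets collapsed in these quotients is a sub-arc of every \emph{parabolic arc}; these are the arcs that bound the hyperbolic components of odd period. Lyubich, Mazor and Mukherjee later proved, in all degrees, that straightening is a bijection which is continuous at hyperbolic and rigid parameters \cite{LMM1}, and they built pinched disk models for the families arising from Shabat polynomials \cite{LMM2}.

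For the holomorphic Bullett--Penrose family no quotient is needed: straightening is a homeomorphism \cite{BL}. One would like to know whether $\CS$ and $\CL$ are also homeomorphic in a dynamically natural way. Discontinuity of $\chi$ would not settle this, since some discontinuities can be repaired (as in \cite[\S 9]{LLMM}). However, a natural map has to agree with $\chi$ on the \emph{dyadic tips}, the parameters whose free critical orbit lands on the singular point of the quadrature domain. Our first theorem answers the question in the negative.

\begin{theorem}[No Natural Homeomorphism]\label{thm_A}
Every parabolic arc $\cC\subset\CS$ contains an open sub-arc at each point of which the restriction of $\chi$ to the dyadic tips has at least two limit values in $\chi(\cC)$. Consequently:
\begin{enumerate}
\item No continuous map $\CS\to\CL$ agrees with $\chi$ on the dyadic tips, and none induces the homeomorphism of \cite[Theorem~1.1]{LLMM}.
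\item Let $\pi$ be a continuous map from $\CL$ to a Hausdorff space. If the restriction of $\pi\circ\chi$ to the dyadic tips extends continuously to $\CS$, then $\pi$ is injective on none of the arcs $\chi(\cC)$.
\end{enumerate}
\end{theorem}

A parabolic arc $\cC$ is parametrized by the critical {\'E}calle height $h\in\R$, which $\chi$ preserves. Let $\ind_{\cC}(h)$ be the fixed point index of the parabolic cycle. It was shown in \cite[Lemma~8.9]{LLMM} that continuity of $\chi$ along $\cC$ would force $\ind_{\cC}\equiv\ind_{\chi(\cC)}$. The authors regarded this identity as unlikely in general, and remarked that the criterion can be applied to some arcs of low period. We show that the identity fails for every arc.

\begin{theorem}[Index Functions are Distinct]\label{thm_B}
For every parabolic arc $\cC\subset\CS$, the functions $\ind_{\cC}$ and $\ind_{\chi(\cC)}$ agree only on a discrete subset of $\R$.
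\end{theorem}

Together, the two proofs locate the discontinuities of $\chi$ along the arcs. If $\cC$ bounds the odd period component $H$, we call $\cC^{\mathrm{dec}}:=\cC\cap\overline{\CS\setminus\overline{H}}$ the \emph{decorated part} of $\cC$.

\begin{theorem}[Discontinuity Locus on Parabolic Arcs]\label{thm_C}
For every parabolic arc $\cC\subset\CS$, the map $\chi$ is continuous at each point of $\cC\setminus\cC^{\mathrm{dec}}$, and discontinuous at each point of an open subset of $\cC$ whose closure in $\cC$ is $\cC^{\mathrm{dec}}$.
\end{theorem}

We do not exclude a homeomorphism between $\CS$ and $\CL$ that ignores the dynamics altogether. We expect that there is none, but have not been able to prove this.

The closest earlier results concern the Tricorn. Inou \cite{I2} gave a computer-assisted proof of discontinuity of straightening for one baby Tricorn. Inou and Mukherjee \cite{IM2}, building on work of Hubbard and Schleicher \cite{HS}, treated all baby Tricorns by comparing real components, whose umbilical cords land, with non-real ones. That comparison is unavailable here, as $\chi$ respects the real symmetry. The index criterion also comes from \cite{IM2}, where the analogue of Theorem~\ref{thm_B} is conjectured and checked in low period. Discontinuity in other families of Schwarz reflections, caused by a stratification of the parameter space, appears in \cite{LLM}.

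Both of our proofs end at the square root singularity of $\sigma_a$, which has no counterpart for a rational map. For Theorem~\ref{thm_A}, parabolic implosion places copies of the limit set near the arc, and continuity would force a conjugacy to send horizontal lines to horizontal lines. The dynamics spreads this property to all directions. The conjugacy is then locally smooth, which the singularity forbids. For Theorem~\ref{thm_B}, we continue the relation between height and index to complex values, and read off from it a horn map of the parameter at the end of the arc.

The paper is arranged as follows. Section~\ref{sec_back} collects what we need from \cite{LLMM}. Section~\ref{sec_rigid} contains two rigidity statements in the dynamical plane. In Section~\ref{sec_virtual} we study limits of dyadic tips on a parabolic arc, and in Section~\ref{sec_index} we prove Theorem~\ref{thm_B}. Theorems~\ref{thm_A} and~\ref{thm_C} are deduced in Section~\ref{sec_proofs}.

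\section{Schwarz Reflections, and Their Straightening}\label{sec_back}

\subsection{The Two Families}
Let $f(u)=u^3-3u$, let $\Delta_a=B(a,|a-1|)$, and let $\iota_a$ be the reflection in $\partial\Delta_a$. The parameters of $\mathcal{S}$ are those $a$ with $\frac32<\re a<4$ for which $f$ is injective on $\overline{\Delta_a}$. One sets $\Omega_a=f(\Delta_a)$ and $\sigma_a=f\circ\iota_a\circ(f|_{\overline{\Delta_a}})^{-1}$. The non-escaping set $K_a$ consists of the points whose orbits stay in $\Omega_a\cup\{-2\}$, the limit set is $J_a=\partial K_a$, and $\CS=\{a:2\in K_a\}$.

The family $\mathfrak{L}_0$ consists of the maps $R_c(z)=e^{i\alpha}(\overline z+1/\overline z)+A$, $c=(\alpha,A)$, with a simple parabolic point at $\infty$ that attracts the critical point $1$ at {\'E}calle height zero. We mark objects attached to this family by $\sharp$. By a Fatou component we mean a component of $\Int K_a$, or of the interior of the filled Julia set of $R_c$.

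We use the following results of \cite{LLMM}.

\begin{enumerate}
\item[(S1)] The map $\sigma_a:\sigma_a^{-1}(\Omega_a)\to\Omega_a$ is a double branched cover with critical value $2$. The point $-2\in\partial\Omega_a$ has two pre-images: itself, and a non-critical point $b\in\Omega_a$. In a coordinate $t=\mathrm{const}\cdot\sqrt{w+2}$ whose positive axis points into $\Omega_a$, the map $\sigma_a$ is given by a convergent series
\begin{equation}\label{eq_sing}
t\mapsto\overline t+\overline t^{\,2}+\cdots
\end{equation}
(\S 3.2, \S 4.2, and the proof of Theorem~5.4).

\item[(S2)] For $a\in\CS$ there is a hybrid conjugacy from $\sigma_a$ to $R_{\chi(a)}$. It is defined on a neighborhood of $K_a$ pinched at $-2$, sends $-2$ to $\infty$, and is conformal on $\Int K_a$ (Theorem~5.4). Quasiconformal deformations of $\sigma_a$ stay in $\mathcal S$ (Proposition~4.4).

\item[(S3)] A parabolic arc $\cC$ of odd period $k$ lies on the boundary of a single hyperbolic component $H$ of period $k$, which is a Jordan domain. It has a real-analytic parametrization $a(h)$ by critical {\'E}calle height, and $c(h):=\chi(a(h))$ is the same parametrization of the arc $\chi(\cC)$. At least one end of $\cC$ converges to a \emph{parabolic cusp}, where the parabolic points have two attracting petals interchanged by the $k$-th iterate. The restriction of $\chi$ to $\overline H\cap\CS$ is continuous (\S 6.2, Lemma~8.6, Proposition~8.8).

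\item[(S4)] Let $a_n\in\CS$ converge to $a\in\cC$. Along a subsequence, $\chi(a_n)$ converges to some $c\in\chi(\cC)$, and the hybrid conjugacies converge locally uniformly to a quasiconformal conjugacy from $\sigma_a$ to $R_c$ sending $-2$ to $\infty$ (Lemma~8.6 and its proof).
\end{enumerate}

The conjugacies in (S2) and (S4), and those coming from deformations along the arcs, preserve orientation and the marked fixed point. Hence they respect external angles (see the proof of \cite[Proposition~5.7]{LLMM}). It follows that any two compositions of them which relate the same pair of maps agree on the limit set. We call the resulting map of limit sets the \emph{canonical conjugacy}.

If $\sigma_a$ has a parabolic cycle, then $R_{\chi(a)}$ is geometrically finite. So $J_a$ is a locally connected continuum \cite{TY} containing no critical point, and the Fatou components are Jordan domains. Repelling periodic points are dense in $J_a$, as is every backward orbit in $J_a$ under any iterate. The same holds for the return map on the boundary of a periodic Fatou component.

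\subsection{Two Elementary Observations}

\begin{lemma}\label{lem_rough}
Let $a\in\cC$. The boundary of a periodic Fatou component contains no smooth arc, and no non-empty open subset of $J_a$ lies in the zero set of a non-trivial real-analytic function. The same is true for $R_{\chi(a)}$.
\end{lemma}
\begin{proof}
The set $J_a$ approaches a point of the parabolic cycle only along its single repelling direction. Thus no smooth open arc in $J_a$ passes through an iterated pre-image of this cycle. Such pre-images are dense in the boundary of each periodic Fatou component, and in $J_a$. Finally, if an open subset of the continuum $J_a$ lay in a real-analytic curve, then a smaller open subset would be a smooth open arc.
\end{proof}

\begin{lemma}\label{lem_lip}
Let $a\in\cC$ and $c\in\chi(\cC)$. The canonical conjugacy $\Phi$ from $\sigma_a$ to $R_c$ is not Lipschitz on any non-empty open subset of $J_a$.
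\end{lemma}
\begin{proof}
Take a backward orbit $y_n\neq\infty$ in the Julia set of $R_c$ converging to $\infty$. As $|y_{n+1}|\le|y_n|+O(1)$, the spherical distance from $y_n$ to $\infty$ is at least $\mathrm{const}/n$. The backward orbit $x_n=\Phi^{-1}(y_n)$ converges to $-2$, so $t(x_n)=O(1/n)$ by \eqref{eq_sing}, and $|x_n+2|=O(1/n^2)$. Therefore $\Phi$ is not Lipschitz at $-2$. Since there is no critical point on the limit set, the same holds at each iterated pre-image of $-2$.
\end{proof}

\section{Rigidity in The Dynamical Plane}\label{sec_rigid}

\subsection{Conjugacies Do Not Preserve Level Sets}
We need a version of the statement ``$u^\sharp$ is a function of $u$'' that passes to limits.

\begin{definition}
Let $u,u^\sharp$ be continuous real functions on a space $E$. We say that $u$ \emph{controls} $u^\sharp$ if, for every $x\in E$ and every continuum $C\subset E$,
$$
u(x)\in\Int u(C)\implies u^\sharp(x)\in u^\sharp(C).
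$$
\end{definition}

This property is preserved by uniform limits, by pre-composing both functions with an embedding, and by post-composing either function with an invertible affine map.

\begin{proposition}\label{prop_level}
Let $\Phi$ be as in Lemma~\ref{lem_lip}, and let $p\in J_a$ be a repelling periodic point. Let $u$ and $u^\sharp$ be continuous real functions on the two limit sets near $p$ and $\Phi(p)$, with non-zero $\R$-linear differentials at these points. Then $u$ does not control $u^\sharp\circ\Phi$ on any neighborhood of $p$ in $J_a$.
\end{proposition}
\begin{proof}
Suppose that it does. Let $F$ be an iterate of $\sigma_a^{\circ 2k}$ fixing $p$, and let $G$ be the same iterate of $R_c^{\circ 2k}$. We work in linearizing coordinates at $p$ and $\Phi(p)$, with multipliers $\rho$ and $\rho^\sharp$. Let $D$ be a small round disk around $p=0$, and put $E=J_a\cap D$ and $\ell_\theta(z)=\im(e^{-i\theta}z)$. Consider the closed set
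$$
\mathcal D=\{(\theta,\theta^\sharp)\in(\R/\pi\Z)^2:\ \ell_\theta\ \text{controls}\ \ell_{\theta^\sharp}\circ\Phi\ \text{on}\ E\}.
$$

\noindent\textbf{Step 1: Blowing up.} We may assume that $u(0)=u^\sharp(0)=0$. For large $n$, the function $|\rho|^nu(\rho^{-n}z)$ controls $|\rho^\sharp|^nu^\sharp((\rho^\sharp)^{-n}\Phi(z))$ on $E$. Let $n\to\infty$ in such a way that the arguments of $\rho^n$ and $(\rho^\sharp)^n$ tend to $0$. We find that the kernels of the two differentials form a point of $\mathcal D$.

Now let $(\theta,\theta^\sharp)\in\mathcal D$, and let $x\in E$ satisfy $F^{\circ n}(x)=p$. Compose $\ell_\theta$ and $\ell_{\theta^\sharp}$ with the inverse branches of $F^{\circ n}$ and $G^{\circ n}$ that send $0$ to $x$ and $\Phi(x)$, and blow up again. This shows that translation by
$$
\big(\arg (F^{\circ n})'(x),\ \arg (G^{\circ n})'(\Phi(x))\big)
$$
maps $\mathcal D$ into itself. The translations with this property form a closed sub-semigroup of the torus, hence a closed subgroup $\mathcal G$.

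\noindent\textbf{Step 2: The first projection of $\mathcal G$ is infinite} (compare \cite{EvS}). Otherwise there is $N$ such that $((F^{\circ n})'(x))^N\in\R$ for all $x,n$ as above. Let $D_1\subset D$ be a disk meeting $J_a$ with $F^{\circ n}(D_1)\subset D$. By the chain rule, $((F^{\circ n})')^N$ is real at the iterated pre-images of $p$ in $D_1$, hence on $J_a\cap D_1$. By Lemma~\ref{lem_rough}, it is real on $D_1$. So every such return map $F^{\circ n}|_{D_1}$ is affine.

Let $z_0$ be a parabolic periodic point, and let $w$ be an inverse branch of some $F^{\circ n_1}$ near $z_0$ with $w(z_0)\in D$. Set $T=w\circ F\circ w^{-1}$, and choose $y$ close to $z_0$ with $F^{\circ n_2}(y)=p$. Near $w(y)$ we have $F^{\circ(n_1+n_2)}\circ T=F^{\circ(n_1+n_2+1)}$, and both iterates are affine return maps. Thus $T$ is affine. It has a fixed point of multiplier $1$, so it is the identity, which is absurd.

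\noindent\textbf{Step 3: Chords.} By Step~2, the Lie algebra of $\mathcal G$ contains a vector $(1,d)$. Hence there is $\theta_*$ such that $(\theta,d\theta+\theta_*)\in\mathcal D$ for all $\theta\in\R$. We claim that for distinct $x,y\in E$ and $\theta\in\R$,
\begin{equation}\label{eq_chord}
\ell_\theta(x-y)=0\implies\ell_{d\theta+\theta_*}(\Phi(x)-\Phi(y))=0.
\end{equation}
Let $C\subset E$ be a small compact connected neighborhood of $y$ in $J_a$. By Lemma~\ref{lem_rough}, it is not contained in a line. So there is $\theta_1$ close to $\theta$ with $\ell_{\theta_1}(x)\in\Int\ell_{\theta_1}(C)$. Then $\ell_{d\theta_1+\theta_*}(\Phi(x)-\Phi(y_1))=0$ for some $y_1\in C$. Shrinking $C$ gives \eqref{eq_chord}.

By Lemma~\ref{lem_rough}, there are $x_0,y_1,y_2\in E$ whose images under $\Phi$ are not collinear. For $x\in E$ near $x_0$ and $i=1,2$, the point $\Phi(x)$ lies on the line through $\Phi(y_i)$ with direction $d\arg(x-y_i)+\theta_*$. These two lines depend smoothly on $x$, and they are transverse at $x=x_0$. So $\Phi$ is Lipschitz near $x_0$, contradicting Lemma~\ref{lem_lip}.
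\end{proof}

\subsection{Conjugacies Do Not Extend Analytically}
Continuation of local conjugacies by means of the dynamics is a known device; see \cite{I1,IM2}. In our setting it runs into the singularity \eqref{eq_sing}.

\begin{proposition}\label{prop_ext}
Suppose that $\sigma=\sigma_a$ has a parabolic cycle. Let $\Theta$ be the hybrid conjugacy to $R=R_{\chi(a)}$, and let $U$ be a periodic Fatou component. Then $\Theta|_U$ has no holomorphic extension to a neighborhood of any point of $\partial U$.
\end{proposition}
\begin{proof}
Otherwise it extends near a repelling periodic point $p\in\partial U$. The closure $\Pi$ of the orbit of $2$ is a countable compact subset of $\Omega_a$ that avoids $b$ and the cycle of $p$. Call a path \emph{admissible} if it starts in the cycle of $U$ and lies in $\Omega_a\setminus\Pi$, except that it may end at $-2$.

An admissible path can be lengthened, inside the Fatou component where it starts, so as to start near the corresponding point of the cycle of $p$. We can then lift it repeatedly under $\sigma$, always starting near this cycle. These \emph{lifts along the cycle} are admissible. Inverse branches of iterates of $\sigma$ are uniformly bounded. So Vitali's theorem, applied on a chain of disks, shows that the lifts of any compact sub-path in $\Omega_a$ converge uniformly to the cycle of $p$. Consequently, the formula $\Theta=R^{\circ j}\circ\Theta\circ\sigma^{-j}$ continues $\Theta$ meromorphically along every admissible path contained in $\Omega_a$.

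Each lift of a path ending at $-2$ ends at $-2$ or at $b$. Call an admissible path ending at $-2$ \emph{good} if it has an admissible lift ending at $b$. Since $\sigma$ is locally invertible at $b$, the continuation of $\Theta$ along a good path is meromorphic in a full neighborhood of $-2$.

Let $\beta_0$ be an admissible path that starts in the Fatou component of $2$ and reaches $-2$ along the positive $t$-axis. Both of its lifts start in the Fatou component of the critical point, so both are admissible. One ends at $b$, so $\beta_0$ is good. The other, $\beta_1$, ends at $-2$. Let $\beta_2,\beta_3,\dots$ be the lifts of $\beta_1$ along the cycle. They cannot all end at $-2$, because by \eqref{eq_sing} the inverse branch fixing $-2$ attracts the nearby points of the positive $t$-axis to $-2$. So for some $m\geq1$, the paths $\beta_1,\dots,\beta_m$ end at $-2$ and $\beta_m$ is good.

Continuing $\Theta$ along $\beta_0$ and $\beta_m$, we obtain non-constant meromorphic germs $M_0$ and $M_m$ at $-2$ with
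$$
M_0\circ\sigma^{\circ m}=R^{\circ m}\circ M_m.
$$
The right side is an even function of $t$. In a suitable chart on the target, $M_0=t^{2j}+O(t^{2j+2})$ with $j\geq1$. By \eqref{eq_sing}, the left side is then $t^{2j}+2jm\,t^{2j+1}+\cdots$, with $\overline t$ in place of $t$ if $m$ is odd. This is not even, a contradiction.
\end{proof}

\section{The Virtual Parameter Plane of a Parabolic Arc}\label{sec_virtual}

Fix a parabolic arc $\cC\subset\partial H$ of period $k$, and write $\ind=\ind_{\cC}$.

\subsection{Horn Maps}
We refer to \cite{HS,IM1} for the local theory used here. Let $g_h=\sigma_{a(h)}^{\circ k}$, let $U_h$ be the Fatou component of $2$, and let $z_h\in\partial U_h$ be the parabolic point that attracts it. Put $\gamma(\zeta)=\overline\zeta+\frac12$. The attracting Fatou coordinate $A_h:U_h\to\C$ and the inverse $P_h$ of the repelling Fatou coordinate can be chosen so that
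$$
A_h\circ g_h=\gamma\circ A_h,\qquad A_h(2)=ih,\qquad P_h\circ\gamma=g_h\circ P_h.
$$
They identify both {\'E}calle cylinders with $\A=\C/\Z$. Let $\bK_h,\bJ_h,\bU_h$ be the projections of $K_{a(h)},J_{a(h)},U_h$ to the repelling cylinder.

Since $U_h$ is a Jordan domain, $\bU_h$ consists of two disjoint punctured disks, one around each end of $\A$, with boundaries in $\bJ_h$. No other periodic Fatou component has $z_h$ on its boundary. (Among the fixed points of $g_h^{\circ2}$ on the boundary of such a component at most one is a cut point, and $z_h$ has exact period $k$; see \cite[\S 6]{LLMM}.) Hence every essential closed curve in $\Int\bK_h$ lies in $\bU_h$.

The \emph{horn map} $E_h=A_h\circ P_h:\bU_h\to\A$ commutes with $\gamma$, and has no critical values other than $ih$ and $\gamma(ih)$. In the coordinate $w=e^{2\pi i\zeta}$, the upper component of $\bU_h$ together with $0$ is a bounded simply connected domain $D_h$. On it, $E_h$ becomes a holomorphic function $\cE_h$ vanishing only at $0$, with
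\begin{equation}\label{eq_mult}
|\cE_h'(0)|=e^{2\pi^2(1-\ind(h))}
\end{equation}
(see \cite[Proposition~1]{BE} and \cite[\S 2]{IM1}).

The canonical conjugacies identify all the sets $\bJ_h$ and $\bJ_h^\sharp$ with a single space $\bJ$. We write $\jmath_h,\jmath_h^\sharp:\bJ\to\A$ for the embeddings. The real translation left free in $P_h$ is fixed by requiring a base point of $\bJ$ to have real part $0$.

A $\gamma$-invariant Beltrami coefficient $t\nu$ ($t$ real and small) on the attracting cylinder pulls back to an invariant coefficient on $\Int K_{a(h)}$. This deforms $a(h)$ to some $a(h(t))$. The conjugacy induces quasiconformal maps $\alpha_t$ and $\beta_t$ of the attracting and repelling cylinders, real-analytic in $t$, with
\begin{equation}\label{eq_def}
\alpha_t(ih)=ih(t),\qquad E_{h(t)}\circ\beta_t=\alpha_t\circ E_h,\qquad\beta_t\circ\jmath_h=\jmath_{h(t)}.
\end{equation}
Choose $\nu$ with $h'(0)\neq0$. Analytic dependence of solutions of the Beltrami equation, and Cauchy's estimates, then show that $E_h$ and $\jmath_h(x)$ are real-analytic in $h$, and that $\partial_h\jmath_h(x)$ is continuous in $(h,x)$. The same statements hold on $\chi(\cC)$.

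\begin{definition}[Virtual Parameters]
A \emph{virtual parameter} is a pair $(\tau,h)\in\R/\Z\times\R$. Its \emph{critical orbit} is
$$
\zeta_0=\tau+ih,\qquad\zeta_{j+1}=E_h(\zeta_j)+\tau,
$$
defined as long as $\zeta_j\in\bU_h$. It \emph{lands on $x\in\bJ$ at time $m$} if $\zeta_m=\jmath_h(x)$. Virtual parameters of $\chi(\cC)$ are defined in the same way.
\end{definition}

\subsection{Existence of Landing Parameters}
Let $C_h\subset\A$ be the horizontal circle at height $h$.

\begin{proposition}\label{prop_exist}
\begin{enumerate}
\item $\ind(0)<1$.
\item If $\ind(h)\geq1$, then $C_h$ meets $\bU_h$.
\item If $\ind(h)<1$ and $C_h$ meets $\bK_h$, then $(\tau,h)$ lands for some $\tau$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $r_0=e^{-2\pi|h|}$. We first show that the inverse branch $\psi$ of $\cE_h$ at $0$ exists on $B(0,r_0)$, and on no larger round disk.

By pulling back under $g_h^{\circ2}$, the inverse of $A_h$ extends from a right half-plane to each horizontal strip or half-plane that avoids the heights $\pm h$. On $\{\im\zeta>|h|\}$ we have $A_h^{-1}(\zeta-n)\to z_h$ by normality, and this gives $\psi$ on $B(0,r_0)$. If $\psi$ existed on a larger disk, then $A_h^{-1}$ would extend across the line at height $|h|$, and by symmetry across the line at height $-|h|$. It would be a bounded non-constant entire function.

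1) For $h=0$, the disk $\psi(\D)$ and its image under $w\mapsto-1/\overline w$ are disjoint, and their union omits an open set. Gr{\"o}tzsch's inequality gives $|\psi'(0)|<1$. Now use \eqref{eq_mult}.

2) If $C_h$ misses $\bU_h$, then so does $C_{-h}$, and $D_h\subset B(0,r_0)$. As $|\psi'(0)|\geq1$, the Schwarz lemma gives $D_h=B(0,r_0)$. This contradicts Lemma~\ref{lem_rough}.

3) Suppose that no $(\tau,h)$ lands. Then $C_h$ misses $\bJ_h$, so it lies in $\bU_h$. After applying $\gamma$ to the critical orbits if necessary, they are given by
$$
w_0(\lambda)=\lambda v,\qquad w_{j+1}(\lambda)=\lambda\,\cE_h(w_j(\lambda)),\qquad\lambda=e^{2\pi i\tau},
$$
where $|v|\geq r_0$ and $\overline{B(0,|v|)}\subset D_h$. We claim that each $w_j$ is holomorphic on $\overline\D$ with values in $D_h$.

Assume this for $w_j$. Then $w_{j+1}$ is holomorphic on $\overline\D$. Suppose that $|w_{j+1}|>r>|v|$ on $\partial\D$. The component $Q$ of $\{|\cE_h|<r\}$ containing $0$ then misses $w_j(\partial\D)$, so $Q\subset w_j(\D)\Subset D_h$. Thus $\cE_h:Q\to B(0,r)$ is proper with one simple zero, and hence conformal. This is impossible since $r>r_0$. Therefore the curve $w_{j+1}(\partial\D)$ meets $D_h$. It misses $\partial D_h$ because no parameter lands, so it lies in $D_h$. As $D_h$ is simply connected, the claim follows.

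The functions $w_j$ are therefore uniformly bounded on $\D$. But $w_j(\lambda)=v\,\cE_h'(0)^j\lambda^{j+1}+\cdots$, and $|\cE_h'(0)|>1$. This contradicts Cauchy's estimate.
\end{proof}

\subsection{Transversality}
The next proof is an instance of the infinitesimal Thurston contraction principle, as developed by Epstein \cite{Ep}.

\begin{proposition}\label{prop_trans}
For either of the arcs $\cC$ and $\chi(\cC)$, let $(\tau_0,h_0)$ land on $x$ at time $m$. Then the map $(\tau,h)\mapsto\zeta_m(\tau,h)-\jmath_h(x)$ has invertible derivative at $(\tau_0,h_0)$.
\end{proposition}
\begin{proof}
The points $\zeta_j$ and $\gamma(\zeta_j)$, $0\le j\le m$, are all distinct, since they reach $\bJ_{h_0}$ after exactly $m-j$ steps and $\gamma$ has no fixed point. In particular $\zeta_{j+1}\notin\{\zeta_0,\gamma(\zeta_0)\}$, so $E_{h_0}'(\zeta_j)\neq0$ for $j<m$.

Let $(\dot\tau,\dot h)$ be in the kernel, and let $\dot\zeta_j$ be the derivative of $\zeta_j$ in this direction. These velocities and their mirror images define a tangent vector to the Teichm{\"u}ller space of $\A$ marked at the above points. By the infinitesimal form of Teichm{\"u}ller's theorem, this vector is represented by a unique Beltrami differential $\nu$ of least norm, and $|\nu|$ is constant almost everywhere. By uniqueness, $\nu$ is $\gamma$-invariant.

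Put $t\nu(\cdot+\tau_0)$ on the attracting cylinder, and let $\dot\alpha,\dot\beta$ be the $t$-derivatives at $0$ of the maps in \eqref{eq_def}. We have $\dot\alpha(\zeta_j-\tau_0)=\dot\zeta_j-\dot\tau$ up to a common real constant. For $j=0$ both sides are purely imaginary, so the constant is zero and $h'(0)=\dot h$. By \eqref{eq_def}, $\dot\beta(\zeta_m)=\dot h\,\partial_h\jmath_h(x)=\dot\zeta_m$. For $j<m$, differentiating \eqref{eq_def} and the definition of the critical orbit gives
$$
\dot h\,\partial_hE_h(\zeta_j)+E_{h_0}'(\zeta_j)\,\dot\beta(\zeta_j)=\dot\zeta_{j+1}-\dot\tau=\dot h\,\partial_hE_h(\zeta_j)+E_{h_0}'(\zeta_j)\,\dot\zeta_j.
$$
So $\dot\beta(\zeta_j)=\dot\zeta_j$ for all $j$, and $\overline\partial\dot\beta$ represents the same tangent vector as $\nu$. Its norm is at most $\|\nu\|_\infty$, so it equals $\nu$. But it vanishes on the non-empty open set $\A\setminus\bK_{h_0}$. Hence $\nu=0$.

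All the $\dot\zeta_j$ are therefore equal to one real number. From $\dot\zeta_0=\dot\tau+i\dot h$ we get $\dot h=0$. Then $\dot\zeta_m=0$, and so $\dot\tau=0$.
\end{proof}

\begin{corollary}\label{cor_graph}
The set of triples $(x,\tau,h)$ such that $(\tau,h)$ lands on $x$ at time $m$ is locally the graph of a continuous map $x\mapsto(\tau(x),u(x))$ on an open subset of $\bJ$. At each $x_0$, the function $u$ has a non-zero $\R$-linear differential in the coordinate $\jmath_{u(x_0)}$. It is not constant on any non-empty open set.
\end{corollary}
\begin{proof}
Apply the implicit function theorem with $x$ as a continuous parameter. If $L$ is the derivative in Proposition~\ref{prop_trans} and $\delta=\jmath_{u(x_0)}(x)-\jmath_{u(x_0)}(x_0)$, then continuity of $\partial_h\jmath_h(x)$ gives
$$
(\tau(x),u(x))-(\tau(x_0),u(x_0))=L^{-1}\delta+o(|\delta|).
$$
If $u\equiv h$ on an open set, then an open subset of $\bJ_h$ lies on the analytic arc $\tau\mapsto\zeta_m(\tau,h)$, contrary to Lemma~\ref{lem_rough}.
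\end{proof}

\subsection{Virtual Parameters as Limits}
We now state the facts on anti-holomorphic parabolic implosion that we need. They are proved in \cite[\S\S 3--4]{HS} and \cite[\S 2]{IM1}, following Douady, Lavaurs and Shishikura \cite{Sh}. Given (S3), they are local statements, and so apply to $\mathcal S$.

Near $a(h_0)$, parametrize the closed side of $\cC$ opposite to $H$ by a rectangle of points $(s,r)$, where $|s-h_0|\le\delta$, $0\le r\le1$, and $(s,0)$ is $a(s)$. For $r>0$, the parabolic point splits into two fixed points of $\sigma_a^{\circ2k}$ with conjugate multipliers. There is a continuous \emph{real} function $\widetilde\tau$ on $\{r>0\}$, the lifted phase, which tends to $-\infty$ uniformly as $r\to0$ and has the following property. If $a_n\to a(h)$ and $N_n+\widetilde\tau(a_n)\to\tau$ with $N_n\in\Z$, then
\begin{equation}\label{eq_lav}
\sigma_{a_n}^{\circ2kN_n}\longrightarrow P_h\circ(A_h+\tau)
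\end{equation}
locally uniformly where the right side is defined. The intermediate iterates stay near the parabolic cycle if $\re A_h$ and $-\re(A_h+\tau)$ are large. In this situation we say that $a_n$ \emph{converges to the virtual parameter} $(\tau,h)$.

\begin{lemma}\label{lem_real}
\begin{enumerate}
\item If $a(h)\in\cC^{\mathrm{dec}}$, then $C_h$ meets $\bK_h$.
\item Every landing virtual parameter of $\cC$ is a limit of dyadic tips.
\end{enumerate}
\end{lemma}
\begin{proof}
1) Some sequence in $\CS\setminus\overline H$ converges to a virtual parameter $(\tau,h)$. If $\tau+ih\notin\bK_h$, then by \eqref{eq_lav} the critical values escape for large $n$, a contradiction.

2) Let $(\tau_0,h_0)$ land on $x$ at time $m$. The limits of dyadic tips form a closed set. So by Corollary~\ref{cor_graph}, we may assume that $x$ is the projection of an iterated pre-image of $-2$. Choose a real representative $\tau_0$ so negative that the lifted points $\zeta_0,\dots,\zeta_m$ lie in the domain of $P_{h_0}$. Then $P_{h_0}(\zeta_m)$ is an iterated pre-image of $-2$, and it has a continuation $y(a)$. By Proposition~\ref{prop_trans}, there is a small closed disk $B$ around $(\tau_0,h_0)$ on which
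$$
\Xi(\tau,h)=P_h(\zeta_m(\tau,h))-y(a(h))
$$
vanishes only at the center, with local degree $\pm1$.

Let $\pi_n(s,r)=(n+\widetilde\tau,s)$. For large $n$, the first coordinate is large on $r=1$ and very negative near $r=0$. So $\pi_n^{-1}(B)$ is compact in the open rectangle, and $\pi_n$ has degree $\pm1$ over $B$. By \eqref{eq_lav}, the function
$$
a\mapsto\sigma_a^{\circ2kn(m+1)}(2)-y(a)
$$
differs from $\Xi\circ\pi_n$ by $o(1)$, uniformly on $\pi_n^{-1}(B)$. It therefore has non-zero degree over $0$, and vanishes at some $a_n$. These parameters are dyadic tips, and $\pi_n(a_n)\to(\tau_0,h_0)$.
\end{proof}

\begin{lemma}\label{lem_str}
Let $a_n\in\CS$ converge to a virtual parameter $(\tau,h)$ that lands on $x$ at time $m$. Then along a subsequence $\chi(a_n)\to c(h^\sharp)$, where some virtual parameter $(\tau^\sharp,h^\sharp)$ of $\chi(\cC)$ lands on $x$ at time $m$.
\end{lemma}
\begin{proof}
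Let $c(h^\sharp)$ and the limit conjugacy $\Phi$ be given by (S4). The map $\Phi$ induces homeomorphisms $\alpha$ and $\beta$ between the attracting cylinders and between the repelling cylinders. Their lifts commute with $\gamma$, and
$$
\alpha(ih)=ih^\sharp,\qquad E^\sharp_{h^\sharp}\circ\beta=\alpha\circ E_h,\qquad\beta\circ\jmath_h=\jmath^\sharp_{h^\sharp}.
$$
Moreover, $\Phi$ conjugates the limit in \eqref{eq_lav} to a limit of the holomorphic maps $R_{\chi(a_n)}^{\circ2kN_n}$. So $\beta\circ(\cdot+\tau)\circ\alpha^{-1}$ is conformal. Its lift commutes with $\gamma$, so it is the translation by a real number $\tau^\sharp$. Hence $\beta$ carries the critical orbit of $(\tau,h)$ to that of $(\tau^\sharp,h^\sharp)$.
\end{proof}

\subsection{Limit Values of The Straightening Map}
Let $\Gamma\subset\R^2$ be the set of $(h,h^\sharp)$ such that $a_n\to a(h)$ and $\chi(a_n)\to c(h^\sharp)$ for some dyadic tips $a_n$. It is closed. Let $W\subset\R$ be the interior of the set of $h$ over which $\Gamma$ has at least two points.

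\begin{proposition}\label{prop_main}
If a virtual parameter $(\tau_0,h_0)$ of $\cC$ lands, then $h_0\in\overline W$.
\end{proposition}
\begin{proof}
Call $h$ \emph{simple} if $\Gamma$ has at most one point over $h$. If $h_0\notin\overline W$, then simple heights are dense in an open interval $I\ni h_0$. Corollary~\ref{cor_graph} gives a non-empty open set $O\subset\bJ$ and virtual parameters $(\tau(x),u(x))$ landing on $x\in O$ at a fixed time $m$, with $u(O)\subset I$.

By Lemmas~\ref{lem_real} and~\ref{lem_str}, for each $x\in O$ there is $(\tau^\sharp,h^\sharp)$ landing on $x$ at time $m$ with $(u(x),h^\sharp)\in\Gamma$. The landing triples of $\chi(\cC)$ are covered by countably many of the graphs in Corollary~\ref{cor_graph}. By Baire's theorem, one of these graphs, with height function $u^\sharp$, serves for a somewhere dense set of $x$. Since $\Gamma$ is closed, we may shrink $O$ so that
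$$
(u(x),u^\sharp(x))\in\Gamma\quad\text{for all }x\in O.
$$

We claim that $u$ controls $u^\sharp$ on $O$. Let $C\subset O$ be a continuum, and let $u(x)\in\Int u(C)$. The function $u$ maps every connected neighborhood of $x$ onto a non-degenerate interval. So there are $x_n\to x$ with $u(x_n)$ simple and equal to $u(y_n)$ for some $y_n\in C$. Then $u^\sharp(x_n)=u^\sharp(y_n)$, and in the limit $u^\sharp(x)\in u^\sharp(C)$.

Choose $x_0\in O$ which is the projection of a repelling periodic point. Lift $u$ and $u^\sharp$ near $x_0$ to the limit sets of $\sigma_{a(u(x_0))}$ and $R_{c(u^\sharp(x_0))}$. By Corollary~\ref{cor_graph}, both have non-zero differentials at the periodic points. This contradicts Proposition~\ref{prop_level}.
\end{proof}

\section{The Index Functions}\label{sec_index}

\subsection{Unfolding a Double Parabolic Point}
The following lemma is a special case of the implosion of multiple parabolic points studied by Oudkerk \cite{Ou}. We give a direct proof.

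Let $F_s(z)$ be holomorphic near $(s,z)=(0,0)$. Suppose that $0$ is a triple fixed point of $F_0$, and that for $s\neq0$ it splits into a double fixed point at $0$ and a simple one of multiplier $e^{1/u}$. Here $u=u(s)$ has a pole at $s=0$. We regard $s$ as a function of $u$ by choosing an inverse branch on a half-plane $\{\re u>C\}$. Let $v_1(s)$ and $v_2(s)$ be holomorphic, with $v_1(0)$ and $v_2(0)$ in different attracting petals of $F_0$.

\begin{lemma}\label{lem_unfold}
If $C$ is large, then the $F_s$-orbits of $v_1$ and $v_2$ converge to $0$, and the difference $B(u)$ of their attracting Fatou coordinates is holomorphic. After possibly interchanging $v_1$ and $v_2$, we have $B(u)=-2\pi iu+O(1)$, and there is a constant $\kappa$ such that
\begin{equation}\label{eq_horn}
B\Big(\frac{n-\zeta}{2\pi i}\Big)+n\longrightarrow A\circ P(\zeta+\kappa)\qquad(n\to+\infty)
\end{equation}
locally uniformly on a lower half-plane. Here $A$ is the attracting Fatou coordinate of $F_0$ vanishing at $v_2(0)$, and $P$ is the inverse Fatou coordinate of the repelling petal adjacent to the lower end of $A$.
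\end{lemma}
\begin{proof}
We use the form of Buff and Epstein \cite{BE},
$$
\omega=\frac{F_s'(z)-1}{(F_s(z)-z)\log F_s'(z)}\,dz.
$$
Its residue at the simple fixed point is $u$. Integrating along the segment from $z$ to $F_s(z)$ gives $1+e(z)$, where $e(z)=O(F_s(z)-z)$ uniformly in $s$. If we subtract a suitable multiple of $dz/z$ from the polar part of $\omega$, we are left with a form on the sphere that has only one zero. Send this zero to $\infty$ by a M{\"o}bius map fixing $0$, and rescale. In the new coordinate, which is holomorphic in $s$,
$$
\omega=\frac{dz}{z^2(z-\epsilon)}+\mu\,\frac{dz}{z}+d\phi,\qquad\epsilon^2=\frac1u,
$$
with $\mu(s)$ and $\phi(s,z)$ holomorphic. Replacing $z$ by $-z$ if needed, we have $|\arg\epsilon|<\pi/4$. The attracting directions of $F_0$ are $\pm i$, and we let $v_1$ correspond to $+i$.

\noindent\textbf{Step 1: An approximate Fatou coordinate.} The first term of $\omega$ has the primitive
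$$
Z=u\,(\xi+\log(1-\xi)),\qquad\xi=\epsilon/z,\qquad0<\arg(1-\xi)<2\pi.
$$
The classical map $\xi\mapsto Z/u$ is conformal onto the plane slit along $(-\infty,0]$ and $2\pi i+(-\infty,0]$. Put $d(Z)=\min(|Z|,|Z-2\pi iu|)$, and consider the union of the disks $B(Z,d(Z)/2)$ with $\re(Z/u)\geq0$. From the behavior of this map at the tips of the slits and at infinity, we have there $|\xi|\asymp\max(|d/u|^{1/2},|d/u|)$. Hence, for large $d$,
$$
|z|=O(d^{-1/2}),\qquad|z^2(z-\epsilon)|=O(d^{-3/2}),\qquad|\log z|=O(\log d).
$$
The primitive $\widehat Z=Z+\mu\log z+\phi$ of $\omega$ thus satisfies
\begin{equation}\label{eq_step}
\widehat Z=Z+O(\log d),\qquad\widehat Z\circ F_s=\widehat Z+1+e,\qquad e=O(d^{-3/2}).
\end{equation}

\noindent\textbf{Step 2: The two orbits.} Replace $v_1,v_2$ by their $N$-th iterates for a large fixed $N$; this only affects $\kappa$. For $C>N$ large, $Z(v_1)$ and $Z(v_2)-2\pi iu$ are then within $N/100$ of $N$. The \emph{reference points} $N+j$ and $2\pi iu+N+j$, $j\geq0$, satisfy $\re(Z/u)\geq0$ and $d\geq N$, and the sum of $d^{-3/2}$ over them is $O(N^{-1/2})$. By \eqref{eq_step} and induction on $j$, the point $Z(F_s^{\circ j}(v_i))$ stays within $d/4$ of its reference point.

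So both orbits converge to $0$, and along them $\widehat Z+\sum_{j\geq0}e\circ F_s^{\circ j}$ is an attracting Fatou coordinate. This shows that $B$ is holomorphic and equals $-2\pi iu+O(1)$.

\noindent\textbf{Step 3: The limit.} Let $2\pi iu=n-\zeta$ with $\im\zeta<-2\pi C$. The point $y_n=F_s^{\circ(n-N)}(v_1)$ has reference point $2\pi iu+\zeta$. So along a subsequence it converges to a point $y\neq0$, whose forward $F_0$-orbit enters the petal of $A$ and whose backward orbit enters the petal of $P$. Near this orbit and near $v_2$, the function $\widehat Z-2\pi iu$ converges to a branch $\widehat Z_0$ of $-1/(2z^2)+\mu\log z+\phi$. Also, $\widehat Z(v_1)$ has a limit independent of $\zeta$.

In the sums of $e$ along our orbits, the terms with $d\geq M$ contribute $O(M^{-1/2})$, uniformly in $n$. We may therefore pass to the limit in these sums. On the one hand, $B(u)+n-N$ is the difference of the Fatou coordinates of $y_n$ and $v_2$, so it tends to $A(y)$. On the other hand,
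$$
\widehat Z(y_n)-2\pi iu-\sum_{j=0}^{n-N-1}e(F_s^{\circ j}(v_1))=\widehat Z(v_1)+\zeta-N.
$$
The sum converges to $\sum_{j\geq0}e(F_0^{\circ j}(v_1))+\sum_{j\geq1}e(F_0^{-j}(y))$. Since $\widehat Z_0-\sum_{j\geq1}e\circ F_0^{-j}$ is a repelling Fatou coordinate, we get $y=P(\zeta+\mathrm{const})$. This proves \eqref{eq_horn} pointwise, and Vitali's theorem gives local uniformity.
\end{proof}

\subsection{Recovering a Horn Map from The Index Function}

\begin{proof}[Proof of Theorem~\ref{thm_B}]
Let $a_*$ be a parabolic cusp at an end of $\cC$. By (S3), the same end of $\chi(\cC)$ converges to $c_*=\chi(a_*)$. Near $c_*$, the family $\mathfrak L_0$ is a real-analytic surface. Indeed, it is a level set of the {\'E}calle height at $\infty$, which is a real-analytic submersion because it parametrizes the real-analytic arcs of \cite[\S A.3]{LLMM}. The next two paragraphs apply to both families.

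The discriminant of the three fixed points of the $2k$-th iterate near the parabolic point is a real-analytic function of the parameter. It vanishes on the arc, but not on the hyperbolic component. By Puiseux's theorem, the end of the arc has a parametrization by $s\geq0$ that is analytic at $s=0$. Letting $s$ be complex, we obtain a family $F_s$ as in Lemma~\ref{lem_unfold}. For $s>0$, the simple fixed point is fixed by the $k$-th iterate and cannot be attracting. So its multiplier is real and greater than $1$, that is, $u>0$. We use the branch $s(u)$ that is positive for $u>0$. The sum of the indices of the two fixed points is holomorphic at $s=0$, so the index of the double fixed point is
\begin{equation}\label{eq_index}
\ind=u+\mathrm{const}+o(1)\qquad(u\to\infty).
\end{equation}

Let $v_1,v_2$ be the images of the free critical value and of its $k$-th iterate under a fixed high iterate of $F_s$, labeled as in Lemma~\ref{lem_unfold}. By \eqref{eq_index}, $B$ is a holomorphic function of the index on a right half-plane. On the arc we have $B=\pm(2ih-\frac12)$. The sign, and with it the labeling, is determined by the condition $\im B<0$. So it is the same for both families.

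Now suppose that $\ind_{\cC}\equiv\ind_{\chi(\cC)}$. The two functions $B$ of the index then agree for large real values, and hence identically. By \eqref{eq_horn} and \eqref{eq_index}, there is a constant $\kappa$ such that
$$
A\circ P(\zeta)=A^\sharp\circ P^\sharp(\zeta+\kappa)
$$
on a lower half-plane. Let $U$ be the Fatou component of $\sigma_{a_*}$ containing $v_2(0)$, and let $\Theta$ be the hybrid conjugacy to $R_{c_*}$. It is conformal on $U$, so $\Theta\circ A^{-1}=(A^\sharp)^{-1}$ on a right half-plane, and by continuation on a lower half-plane. Therefore
$$
\Theta=P^\sharp\circ(\cdot+\kappa)\circ P^{-1}
$$
on a component $V$ of the intersection of $U$ with the repelling petal. The right side is holomorphic on the whole petal, which is not contained in $U$. Pick a point of $\partial V$ inside the petal. It lies on $\partial U$, and since $U$ is a Jordan domain, all points of $U$ close to it belong to $V$. So $\Theta|_U$ extends holomorphically across this point, contradicting Proposition~\ref{prop_ext}.

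Thus the real-analytic functions $\ind_{\cC}$ and $\ind_{\chi(\cC)}$ are distinct, and agree only on a discrete set.
\end{proof}

\section{Discontinuity of The Straightening Map}\label{sec_proofs}

We keep the notation of Section~\ref{sec_virtual}. The condition that $C_h$ meets $\bU_h$ is open in $h$. So Propositions~\ref{prop_exist} and~\ref{prop_main} show that
\begin{equation}\label{eq_one}
\text{every boundary point of }\{h:\ind(h)<1\}\text{ lies in }\overline W.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm_A}]
We have $\ind(0)<1$, while $\ind$ tends to $+\infty$ at a parabolic cusp by \eqref{eq_index}. Hence $W\neq\emptyset$ by \eqref{eq_one}. This is the first assertion, and it immediately gives (2) and the first half of (1).

For the second half, note that a dyadic tip of $\CL$ is alone in its combinatorial class. Indeed, its pre-periodic lamination identifies two distinct angles with the same image. For any map with this lamination, the two rays land at the critical point. So that map is a dyadic tip with the same external angle, and this angle determines the tip (see \cite[Lemmas~8.14, 8.15]{LLMM} and their proofs). Dyadic tips are therefore not pinched in $\widetilde{\CL}$. The homeomorphism of \cite[Theorem~1.1]{LLMM} is given by $\chi$ on dyadic tips, so any map inducing it agrees with $\chi$ there.
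\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_C}]
Near a point of $\cC\setminus\cC^{\mathrm{dec}}$, the locus $\CS$ coincides with $\overline H$. So $\chi$ is continuous there by (S3).

Suppose that $\ind(h)>1$, and let $a_n\notin\overline H$ converge to $a(h)$. The two fixed points of $\sigma_{a_n}^{\circ2k}$ near $z_h$ have multipliers $\lambda_n,\overline{\lambda_n}$ with
$$
2\re\frac1{1-\lambda_n}\longrightarrow\ind(h)>1.
$$
So they are attracting for large $n$, and $a_n\in\CS$. As in \cite[Proposition~8.7]{LLMM}, hybrid conjugacies preserve these multipliers, so by (S4) every limit $c(h^\sharp)$ of $\chi(a_n)$ satisfies $\ind_{\chi(\cC)}(h^\sharp)=\ind(h)$. Hence $\chi$ is discontinuous at $a(h)$ for all $h$ in the open set
$$
W'=\{h:\ind(h)>1,\ \ind(h)\neq\ind_{\chi(\cC)}(h)\}.
$$
By Theorem~\ref{thm_B}, $W'$ is dense in $\{\ind>1\}$.

Thus $\chi$ is discontinuous at every point of $a(W\cup W')$, and this set lies in the closed subset $\cC^{\mathrm{dec}}$ of $\cC$. It remains to show that it is dense there. Let $a(h)\in\cC^{\mathrm{dec}}$. If $\ind(h)<1$, then $h\in\overline W$ by Lemma~\ref{lem_real} and Propositions~\ref{prop_exist} and~\ref{prop_main}. If $h$ lies in the closure of $\{\ind>1\}$, then $h\in\overline{W'}$. In the remaining case, $h$ is a boundary point of $\{\ind<1\}$, because $\ind$ is real-analytic and non-constant. Then $h\in\overline W$ by \eqref{eq_one}.
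\end{proof}

\end{document}
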